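\documentclass[12pt,a4paper,nofootinbib,tightenlines,eqsecnum]{revtex4}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\bel#1{\begin{equation}\label{#1}}
\def\ee{\end{equation}}
\def\dd{\,\mathrm{d}}
\def\RE{\mathop{\rm Re}\nolimits}
\def\IM{\mathop{\rm Im}\nolimits}
\begin{document}
\title{A short proof of the effective-range formula in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The conditions of Khuri, Martin, Richard and Wu for a finite scattering length
and a finite effective range are derived from one first-order differential
equation. The scattering length is obtained from a bound on a logarithmic
derivative. The effective range, the necessity of the condition for potentials
of definite sign, and the correction due to a power-law tail are all read off
from a single exact identity.
\end{abstract}
\maketitle

\section{Introduction}
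Eighteen years ago, Khuri, Martin, Richard and Wu \cite{KMRW} determined how
fast a central potential must decrease for the scattering length and the
effective range to exist in two dimensions (2D) and in three (3D). In 2D, this
sharpened the generic law $\tan\delta\sim\pi/(2\ln k)$ for the S-wave
phase-shift at small momentum $k$ \cite{CKMW}. See \cite{BG,Verhaar} for earlier
work in 2D, \cite{Bethe} for the original theory in 3D, and \cite{HL} for
arbitrary dimension. Our purpose is to give a simpler proof of their theorem.

We first recall it in 2D. Let $V$ be real, with
\bel{eq:cond1}
\int_0^\infty\left[1+|\ln r|+(\ln^+r)^2\right]|V(r)|\,r\dd r<\infty~,
\ee
where $\ln^+r=\max(\ln r,0)$. The regular wave function obeys
\bel{eq:radial}
(r\psi_k')'=r\,(V-k^2)\,\psi_k~,\qquad \psi_k(0)=1~,
\ee
and for $k>0$ the phase-shift is fixed, modulo $\pi$, by
\bel{eq:delta}
\psi_k(r)=N\left[J_0(kr)\cos\delta-Y_0(kr)\sin\delta\right]+o(r^{-1/2})~,
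\qquad r\to\infty~,
\ee
with $N\neq0$. The theorem has three parts.

\begin{itemize}
\item[(a)] As $r\to\infty$, $\psi_0(r)=A+B\ln r+o(1)$, with $(A,B)\neq(0,0)$.
If $B\neq0$, the scattering length $a=\exp(-A/B)$ satisfies
\bel{eq:Delta}
\Delta(k)\equiv\frac\pi2\cot\delta(k)-\ln\frac{ka}2-\gamma\to0
\quad\text{as}\quad k\to0~,
\ee
$\gamma$ being Euler's constant. If $B=0$, then
$|(\pi/2)\cot\delta-\ln k|\to\infty$.

\item[(b)] Suppose that $B\neq0$ and
\bel{eq:cond2}
\int_1^\infty r^3\ln^2r\,|V(r)|\dd r<\infty~.
\ee
Then, with $v_0=\sqrt r\,\ln(r/a)$ and $u_0=\sqrt r\,\psi_0/B$,
\bel{eq:ere}
\Delta(k)=\frac12\,r_0\,k^2+o(k^2)~,\qquad
r_0=2\int_0^\infty(v_0^2-u_0^2)\dd r~,
\ee
and the integral converges absolutely.\footnote{In the arXiv text of
\cite{KMRW}, the term $r_0k^2/2$ is added to $\cot\delta$ instead of
$(\pi/2)\cot\delta$. A hard disk of radius $a$ confirms the factor given here:
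it has $\cot\delta=Y_0(ka)/J_0(ka)$, so that $\Delta\sim k^2a^2/4$, and
$\int_0^a r\ln^2(r/a)\dd r=a^2/4$.}

\item[(c)] Suppose that $B\neq0$, that $V$ has a definite sign at large $r$,
and that (\ref{eq:cond2}) fails. Then $|\Delta(k)|/k^2\to\infty$, and the
integral for $r_0$ diverges.
\end{itemize}

In \cite{KMRW}, part (a) rests on an estimate of the Bessel Green's function,
uniform in $k$, and on the resulting integral inequality for the wave function.
Parts (b) and (c) use Bethe's identity and a second Volterra equation, started
at infinity. Only its first iterate is kept, and the limit $k\to0$ is taken
under the integral without an error estimate. Chadan \cite{Chadan} gave another
derivation in 3D, using an integral formula for $\delta$ when $V\ge0$, and
inverse scattering theory to include bound states. The threshold behavior of the
2D Jost function is also studied in \cite{HKT}.

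We follow instead the variable-phase idea \cite{LK,Calogero}, in which the
potential is cut off at a moving radius. Our first-order equation,
(\ref{eq:z}) below, is not new. Its real and imaginary parts are, up to the
choice of basis, the equations with which Rakityansky and Elander \cite{RE}
isolated the $\ln k$ singularity and expanded the Jost function for
exponentially decreasing potentials. The complex unknown is a generalized
Pr\"ufer variable in the sense of Kiselev, Remling and Simon \cite{KRS}. What we
add is that two consequences of this equation, the bound (\ref{eq:log}) and the
identity (\ref{eq:exact}), give the whole theorem under its original conditions.
No Green's function at $k>0$ and no integral equation from infinity are needed,
and bound states play no role.

The equation is set up in Sec.~\ref{se:cut}. Parts (a), (b) and (c) are proved
in Secs.~\ref{se:a}, \ref{se:b} and \ref{se:c}, the last of which also covers
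power-law tails. Section~\ref{se:3D} deals with 3D. Throughout, $0\le k\le1$,
and $c$ stands for constants independent of $k$ and of the radial variables.

\section{The case of a cut-off potential}\label{se:cut}
For $V=0$, Eq.~(\ref{eq:radial}) has the two independent solutions
\be
C_k=J_0(kr)~,\qquad
S_k=\frac\pi2\,Y_0(kr)-\left(\ln\frac k2+\gamma\right)J_0(kr)~,
\ee
with $C_0=1$ and $S_0=\ln r$. They satisfy $r(C_kS_k'-C_k'S_k)=1$. We combine
them into $F_k=C_k+iS_k$. Poisson's integrals
\cite[Eqs.~9.1.18 and 9.1.19]{AS},
\[
J_0(x)=\frac2\pi\int_0^{\pi/2}\!\cos(x\cos t)\dd t~,\qquad
Y_0(x)=\frac4{\pi^2}\int_0^{\pi/2}\!\cos(x\cos t)
\left[\gamma+\ln(2x\sin^2t)\right]\dd t~,
\]
give
\bel{eq:F}
F_k(r)=\frac2\pi\int_0^{\pi/2}\cos(kr\cos t)
\left[1+i\ln(4r\sin^2t)\right]\dd t~.
\ee
This holds also at $k=0$, by Euler's integral
$\int_0^{\pi/2}\ln(2\sin t)\dd t=0$. The momentum now enters only through a
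cosine. Thus $F_k$ is continuous in $k$, $rF_k'\to i$ as $r\to0$, and
\bel{eq:Fbound}
|F_k|\le c\,w~,\qquad |F_k-F_0|\le c\,k^2r^2\,w~,\qquad w(r)\equiv1+|\ln r|~.
\ee

The regular solution is constructed, as usual, by iterating
\be
\psi_k(r)=1+\int_0^r s\ln(r/s)\left[V(s)-k^2\right]\psi_k(s)\dd s~.
\ee
For $r\le R$, the $n$th term is at most $I^n/n!$, where
$I=\int_0^Rs\ln(R/s)(|V|+1)\dd s$. So $\psi_k$ is uniformly bounded on finite
intervals and continuous in $k$. Also
$r\psi_k'=\int_0^rs(V-k^2)\psi_k\dd s=o(1/|\ln r|)$ as $r\to0$, because
$|\ln r|\le|\ln s|$ for $s\le r<1$.

We regard complex numbers as plane vectors, with $p\cdot q=\RE(\bar pq)$, and
introduce
\be
z_k(r)=i\,r\left(F_k\psi_k'-F_k'\psi_k\right)~.
\ee
The Wronskian of $C_k$ and $S_k$ gives $\psi_k=z_k\cdot F_k$ and
$\psi_k'=z_k\cdot F_k'$. Hence $z_k$ \emph{never vanishes}, since $\psi_k$ and
$\psi_k'$ have no common zero. From (\ref{eq:radial}) and the limits at the
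origin just found,
\bel{eq:z}
z_k'=i\,rV\,(z_k\cdot F_k)\,F_k~,\qquad z_k(0)=1~.
\ee
In particular, $z_k=1+i\int_0^rsV\psi_kF_k\dd s$ is also uniformly bounded on
finite intervals and continuous in $k$.

If $V$ is cut off at $R$, then for $r>R$, $z_k$ is a constant $A_k+iB_k$, and
$\psi_k=A_kC_k+B_kS_k$. Comparison with (\ref{eq:delta}) yields
\bel{eq:cot}
\frac\pi2\cot\delta-\ln\frac k2-\gamma=-\frac{A_k}{B_k}~.
\ee
For such a potential, (a) merely says that $A_k+iB_k$ is non-zero and continuous
at $k=0$.

\section{The scattering length in 2D}\label{se:a}
We now remove the cut-off. By (\ref{eq:z}) and (\ref{eq:Fbound}),
\bel{eq:log}
\left|\frac{z_k'}{z_k}\right|\le r\,|V|\,|F_k|^2\le c\,r\,w^2\,|V|~.
\ee
The last expression does not contain $k$, and it is integrable on $[1,\infty)$
by (\ref{eq:cond1}). Therefore $z_k(r)=z_k(1)\exp\int_1^r(z_k'/z_k)\dd s$ is
uniformly bounded, and converges as $r\to\infty$, \emph{uniformly in $k$}, to a
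non-zero limit $A_k+iB_k$. This limit is then continuous in $k$. We write
$A=A_0$ and $B=B_0$, and record that for all $r>0$
\bel{eq:zbound}
|z_k|\le c~,\qquad|\psi_k|\le c\,w~.
\ee

For fixed $k>0$ we have $F_k=O(r^{-1/2})$ at infinity. So
$\psi_k=A_kC_k+B_kS_k+o(r^{-1/2})$, and (\ref{eq:cot}) still holds. As $k\to0$,
its right-hand side tends to $-A/B$ if $B\neq0$, and to infinity in modulus if
$B=0$.

To identify $A$ and $B$, consider $\phi(r,s)=z_0(s)\cdot F_0(r)$, the free
zero-energy solution tangent to $\psi_0$ at the point $s$. Since
$(iF_0(s))\cdot F_0(r)=-\ln(s/r)$, we have
\bel{eq:phi}
\phi(r,r)=\psi_0(r)~,\quad\phi(r,\infty)=A+B\ln r~,\quad
\partial_s\phi=-sV(s)\,\psi_0(s)\ln\frac sr~.
\ee
Thus $|\psi_0(r)-A-B\ln r|\le c\int_r^\infty sw^2|V|\dd s$ for $r\ge1$, and this
tends to zero. Part (a) is proved.

\section{Existence of the effective range in 2D}\label{se:b}
Let $B\neq0$, and let $k$ be small enough that $B_k\neq0$. By (\ref{eq:cot}),
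$BB_k\Delta=AB_k-BA_k$. This is the value at infinity of $\IM(\bar z_0z_k)$,
which vanishes at the origin. According to (\ref{eq:z}), the derivative of
$\IM(\bar z_0z_k)$ is $rVK_k$, where
\bel{eq:K}
\begin{split}
K_k&=(z_0\cdot F_k)(z_k\cdot F_k)-(z_0\cdot F_0)(z_k\cdot F_0)\\
&=(\psi_kz_0+\psi_0z_k)\cdot(F_k-F_0)~.
\end{split}
\ee
Integrating, and using (\ref{eq:Fbound}) and (\ref{eq:zbound}), we get
\bel{eq:exact}
BB_k\,\Delta(k)=\int_0^\infty rV(r)\,K_k(r)\dd r~,\qquad
|K_k|\le c\,w^2\min(1,k^2r^2)~.
\ee
So far only (\ref{eq:cond1}) has been used.

Assume now (\ref{eq:cond2}). Then $rVK_k/k^2$ is dominated by the integrable
function $c\,r^3w^2|V|$, and we only need its pointwise limit. Two integrations
of the free equation give
\be
F_k(s)-F_0(s)=-k^2\int_0^sr\ln\frac sr\,F_k(r)\dd r~.
\ee
Inserting this in (\ref{eq:K}) and using (\ref{eq:phi}), we find
\be
\lim_{k\to0}\frac{sV(s)K_k(s)}{k^2}
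=-2sV(s)\,\psi_0(s)\int_0^sr\ln\frac sr\,\phi(r,s)\dd r
=\int_0^sr\,\partial_s(\phi^2)\dd r~.
\ee
Since $|\phi(r,s)|\le c\,w(r)\le c\,w(s)\,w(r/s)$, we also have
$\int_0^sr\,|\partial_s(\phi^2)|\dd r\le c\,s^3w(s)^2|V(s)|$. Dominated
convergence and Fubini's theorem therefore give
\bel{eq:Fubini}
B^2\lim_{k\to0}\frac{\Delta(k)}{k^2}
=\int_0^\infty r\dd r\int_r^\infty\partial_s(\phi^2)\dd s
=\int_0^\infty r\left[(A+B\ln r)^2-\psi_0^2\right]\dd r~,
\ee
with absolute convergence. The last integrand is $B^2(v_0^2-u_0^2)$, and (b) is
proved.

\section{The case of a slowly decreasing potential}\label{se:c}
Under the hypotheses of (c), the identity (\ref{eq:exact}) is governed by large
$r$. By (\ref{eq:F}),
\bel{eq:split}
F_k(r)=i\,J_0(kr)\ln r+E(kr)~,
\ee
where both $J_0(x)-1$ and $E(x)-1$ are $O(\min(1,x^2))$. Moreover
$\min(1,x^2)\le c\,[1-J_0^2(x)]$, because $1-J_0^2$ is positive for $x>0$,
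behaves like $x^2/2$ at the origin, and tends to $1$ at infinity. The first line
of (\ref{eq:K}) then gives, for $r\ge2$ and uniformly in $k$,
\be
K_k(r)=-\left[1-J_0^2(kr)\right]\ln^2r\,
\left\{\IM z_0(r)\,\IM z_k(r)+O(1/\ln r)\right\}~.
\ee
By Sec.~\ref{se:a}, the expression in braces is as close as we like to $B^2$ for
all $r>R$, once $R$ is large and $k$ is small. We may take $R$ so that $V$ has
one sign beyond it. The interval $r<R$ contributes only $O(k^2)$ to
(\ref{eq:exact}). On the other hand, by Fatou's lemma,
\be
\liminf_{k\to0}\frac1{k^2}\int_R^\infty r\,|V|\ln^2r\left[1-J_0^2(kr)\right]\dd r
\ge\frac12\int_R^\infty r^3\,|V|\ln^2r\dd r=\infty~.
\ee
Hence $|\Delta|/k^2\to\infty$. More precisely,
\bel{eq:tail}
\Delta(k)\sim-\int_1^\infty rV(r)\ln^2r\left[1-J_0^2(kr)\right]\dd r~,
\ee
in the sense that the ratio of the two sides tends to $1$.

The integral for $r_0$ diverges too. For $R$ large and $R<r\le s$, the ratio
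$\phi(r,s)/(B\ln r)$ exceeds $1/2$. By (\ref{eq:phi}), $\partial_s(\phi^2)$ then
has one sign in this region, so the last equality in (\ref{eq:Fubini}),
restricted to $r>R$, holds with either order of integration. The part $s/2<r<s$
alone contributes, in modulus, at least a positive multiple of
$\int_{2R}^\infty s^3\ln^2s\,|V|\dd s=\infty$. This completes the proof of (c).

As an example, let $V=g\,r^{-\nu}$ at large $r$, with $g\neq0$ and $2<\nu<4$.
Setting $x=kr$ in (\ref{eq:tail}), we obtain
\be
\Delta(k)\sim-g\,k^{\nu-2}\ln^2k\int_0^\infty x^{1-\nu}\left[1-J_0^2(x)\right]\dd x~.
\ee
After an integration by parts, the last integral is one of Weber and
Schafheitlin \cite[Sec.~13.41]{Watson}:
\be
\frac2{\nu-2}\int_0^\infty x^{2-\nu}J_0(x)J_1(x)\dd x
=\frac{2^{3-\nu}}{\nu-2}\,
\frac{\Gamma(\nu-2)\,\Gamma(2-\nu/2)}{\Gamma^2(\nu/2)\,\Gamma(\nu/2-1)}~.
\ee
This is the formula which is computed in Appendix B of \cite{KMRW} from double
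integrals of Bessel functions.

\section{The effective range in 3D}\label{se:3D}
In 3D, we assume $\int_0^\infty(r+r^2)|V|\dd r<\infty$, and let $\psi_k$ denote
the reduced wave function:
\be
\psi_k''=(V-k^2)\,\psi_k~,\qquad\psi_k(0)=0~,\quad\psi_k'(0)=1~.
\ee
The phase-shift is defined by $\psi_k=N\sin(kr+\delta)+o(1)$. The function
$\psi_k/r$ solves a Volterra equation with kernel $s(1-s/r)[V(s)-k^2]$, so it is
again uniformly bounded on finite intervals and continuous in $k$. We take
\be
F_k=\cos kr+i\,\frac{\sin kr}k~,\quad F_0=1+ir~,\quad w=1+r~,\quad
z_k=i\left(F_k\psi_k'-F_k'\psi_k\right)~.
\ee
The two bounds in (\ref{eq:Fbound}) hold with this $w$, and
\be
\psi_k=z_k\cdot F_k~,\qquad z_k'=iV\,(z_k\cdot F_k)\,F_k~,\qquad z_k(0)=i~.
\ee
Thus $|z_k'/z_k|\le c\,w^2|V|$. As in Sec.~\ref{se:a}, $z_k$ is uniformly
bounded and converges uniformly to a non-zero limit $A_k+iB_k$, continuous in
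$k$. This time $\partial_s\phi=-V(s)\psi_0(s)(s-r)$, and
\be
\psi_0=A+Br+o(1)~,\qquad k\cot\delta=\frac{B_k}{A_k}~.
\ee
For $B\neq0$, it follows that $-\tan\delta/k$ tends to the finite scattering
length $a=-A/B$.

Let $A\neq0$, with $1/a=0$ if $B=0$. With $K_k$ as in (\ref{eq:K}), the identity
(\ref{eq:exact}) becomes
\be
AA_k\left(k\cot\delta+\frac1a\right)=\int_0^\infty VK_k\dd r~,\qquad
|K_k|\le c\,w^2\min(1,k^2r^2)~.
\ee
Since $F_k(s)-F_0(s)=-k^2\int_0^s(s-r)F_k(r)\dd r$, the quantity
$V(s)K_k(s)/k^2$ tends to $\int_0^s\partial_s(\phi^2)\dd r$. Also
$\int_0^s|\partial_s(\phi^2)|\dd r\le c\,s^2w(s)^2|V(s)|$. So if
\bel{eq:cond3}
\int_1^\infty r^4\,|V(r)|\dd r<\infty~,
\ee
dominated convergence and Fubini's theorem apply as in (\ref{eq:Fubini}), and
\be
k\cot\delta=-\frac1a+\frac12\,r_0\,k^2+o(k^2)~,\qquad
r_0=2\int_0^\infty\left[\left(1-\frac ra\right)^2-\frac{\psi_0^2}{A^2}\right]\dd r~.
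\ee

Finally, suppose that $AB\neq0$, that $V$ has a definite sign at large $r$, and
that (\ref{eq:cond3}) fails. In place of (\ref{eq:split}) we have
$F_k=i\,j(kr)\,r+\cos kr$, with $j(x)=\sin x/x$. The argument of
Sec.~\ref{se:c}, with $j$ for $J_0$, $r$ for $\ln r$, and the measure
$\mathrm{d}r$ for $r\dd r$, gives
\be
k\cot\delta+\frac1a\sim-\frac1{a^2}\int_1^\infty r^2\,V(r)\left[1-j^2(kr)\right]\dd r~.
\ee
As $[1-j^2(kr)]/k^2\to r^2/3$, Fatou's lemma shows that
$|k\cot\delta+1/a|/k^2\to\infty$. For such potentials, (\ref{eq:cond3}) is
therefore necessary as well.

\section{Outlook}
We have derived the expansion
\be
\frac\pi2\cot\delta=\ln\frac{ka}2+\gamma
+k^2\int_0^\infty(v_0^2-u_0^2)\dd r+o(k^2)~,
\ee
its converse and its 3D counterpart, under the conditions of \cite{KMRW}. Both
conditions can be traced to the free solution alone: the weight at infinity in
(\ref{eq:cond1}) is $r|F_0|^2$, and the extra factor $r^2$ in (\ref{eq:cond2})
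comes from $F_k-F_0$.

The identity (\ref{eq:exact}) also covers the potentials lying between the two
conditions. Whatever the sign of $V$, it gives, for $B\neq0$ and small $k$,
\be
|\Delta(k)|\le c\int_0^\infty r\,|V(r)|\,(1+|\ln r|)^2\min(1,k^2r^2)\dd r~.
\ee
The method relies on an ordinary differential equation, and it does not address
the question of non-central potentials raised in \cite{KMRW}.

\end{document}
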